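\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\E}{\mathcal E_h}
\newcommand{\N}{\mathcal N}
\newcommand{\w}{\mathfrak m}
\newcommand{\Rt}{\widetilde R_h}
\newcommand{\RR}{\mathcal R_h}
\newcommand{\jw}{\langle\omega\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\pn}{\partial_{\mathrm n}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Finite element error analysis of wave equations with dynamic boundary conditions: two-sided $L^2$ estimates for every solution}
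\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $L^2$ error of bulk--surface finite elements of degree $k$ for homogeneous linear wave equations is determined up to constants, for each individual solution and on each quasi-uniform mesh. Up to a term of the optimal order $h^{k+1}$, the error is equivalent to the initial error plus an explicit, mesh-independent smoothness functional of the initial data. No regularity is assumed, and the discrete initial values are arbitrary. Kinetic, advective and acoustic boundary conditions are covered, as are Dirichlet and Neumann conditions. We deduce an error estimator that is both reliable and efficient, and a necessary and sufficient condition for every order of convergence. For smooth data that violate the first compatibility condition of a kinetic boundary condition, linear elements converge with order exactly $5/3$.

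\medskip\noindent\emph{Keywords:} wave equations, dynamic boundary conditions, lower error bounds, inverse theorems, numerical dispersion, a posteriori error estimates.
\end{abstract}

\section{Introduction}

In this paper we bound the $L^2$ error of finite element semi-discretisations of wave equations from above and from below by the same quantity, separately for every solution.

Dynamic boundary conditions couple a wave in a domain to a second wave on its boundary. As the boundary is curved, their finite element discretisation is non-conforming. Energy norm estimates were given by Hipp, Hochbruck and Stohrer \cite{HHS}. Hipp and Kov\'acs \cite{HK} proved $L^2$ estimates for linear elements, of order $2$ for purely second-order problems and of order $3/2$ in the presence of bulk advection or acoustic coupling. They also observed reduced orders in computations, and concluded that the reduction is genuine. Upper bounds cannot decide when a loss of order occurs, or what causes it. This requires a lower bound for the solution and the mesh at hand.

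For classical boundary conditions, $L^2$ estimates go back to Baker \cite{Bak} and Baker and Bramble \cite{BB}. Rauch \cite{Rau} showed that they need more regularity than interpolation does. Zlotnik \cite{Zl94,Zl25} obtained sharp fractional orders for classes of nonsmooth data, and inverse theorems for difference schemes are found in \cite{BTW}. These lower bounds exploit uniform or structured grids, as does classical dispersion analysis \cite{Ain}. On general meshes, Cao, D\"orich, Hochbruck and Li \cite{CDHL} recently proved upper bounds for rough nonlinear waves, with orders $2s/3$, $4s/5$ and $5s/6$ for $k=1,2,3$ and data in $H^s\times H^{s-1}$, $s\le1$. Dynamic boundary conditions are treated in \cite{CDL}. Galkowski \cite{Gal} proved lower bounds on general meshes for the \emph{best approximation} of oscillatory functions, which do not see the accumulated phase error of the Galerkin solution. A posteriori bounds were derived in \cite{BS,GLM,CF}. We are not aware of an estimator that is equivalent to the $L^\infty(L^2)$ error without any regularity assumption.

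Our result is easiest to state without velocity terms. Let $\omega_j^2$ be the eigenvalues of the spatial operator, shifted so that $\omega_j\ge1$. Let $u_{0j},u_{1j}$ be the coefficients of the initial data, and put $c_j^2=|u_{0j}|^2+\omega_j^{-2}|u_{1j}|^2$. Then the solution started from projected data satisfies
\begin{equation}\label{eq:intro}
\|u-u_h\|_{L^2(0,T;L^2)}^2+h^{2k+2}\sum_jc_j^2\ \simeq\ \sum_j\min\big\{1,\ (h\omega_j)^{k+1}+\omega_j(h\omega_j)^{2k}\big\}^2c_j^2 .
\end{equation}
The constants do not depend on the data, and depend on the mesh only through its regularity. In particular, neither a special mesh, nor cancellation between modes, nor other discrete initial values can reduce the error by more than a constant factor. Theorem~\ref{thm:main} proves this for a class of problems that need not be self-adjoint, with the sum replaced by a $K$-functional. In the language of \cite{DI}, it is a direct theorem together with a strong converse inequality. To our knowledge it is new even for the Dirichlet problem. Theorem~\ref{thm:est} gives an equivalent quantity that can be computed before the time integration starts. Table~\ref{tab} lists the resulting orders, which obey the same law with and without velocity terms.

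\begin{table}[h]
\centering
\begin{tabular}{llll}
Initial data & $L^2$ error & $k=1$ & Discussed in\\
\toprule
arbitrary & $\simeq\E(y_0)$ & & Theorem~\ref{thm:main}\\
smoothness $s\le\frac{(k+1)(2k+1)}{2k}$ (if and only if) & $O(h^{2ks/(2k+1)})$ & $O(h^{2s/3})$ & Corollary~\ref{cor:inv}\\
smooth but incompatible, kinetic or advective & $\simeq h^{5k/(2k+1)}$ & $\simeq h^{5/3}$ & Corollary~\ref{cor:53}\\
\bottomrule
\end{tabular}
\caption{The $L^2$ error for elements of degree $k$ and projected initial data.}\label{tab}
\end{table}

The upper bound combines the weak norm stability of \cite{HK} with the quasi-projections of Douglas, Dupont and Wheeler \cite{DDW}. The main work lies in the lower bound. We localise in time, take the Fourier transform, and pair the error with the exact solution. At each frequency this produces the square of a Ritz error, as in the error identity for eigenvalues \cite{BO}. This square is bounded from below by an inequality of Galkowski's type \cite{Gal}. The remainder is handled by a regularity splitting in the spirit of \cite{CFN,GS}.

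\medskip\noindent\emph{Outline.} Sections~\ref{sec:pde} and~\ref{sec:fem} introduce the problems and their discretisation, each with its abstract assumptions. Section~\ref{sec:main} states the results. Section~\ref{sec:abs} proves the two theorems from the abstract assumptions alone. Section~\ref{sec:fe} verifies the assumptions for bulk--surface finite elements and proves the corollaries.

\section{Wave equations with dynamic boundary conditions}\label{sec:pde}

We write $\lesssim$ and $\simeq$ for inequalities and equivalences with constants that depend only on the differential equation, the degree $k$, the final time $T$ and the regularity constants of the mesh.

\subsection{Abstract framework}

Let $H=H_0\supset V=H_1\supset H_2\supset\cdots$ be continuously embedded complex Hilbert spaces with norms $\|\cdot\|_r$, and let $V$ be dense in $H$. The norms $|\cdot|=\|\cdot\|_0$ and $\|\cdot\|=\|\cdot\|_1$ are induced by inner products $m$ and $a$. Let $b$ be a sesquilinear form on $V$. The three forms define operators $M,B,A$ with values in the antidual $V^*$, whose norm is $\|\cdot\|_\star$. We identify $w\in H$ with $Mw$, and define $B^*$ by $\langle B^*v,w\rangle=\overline{b(w,v)}$. We assume:
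\begin{itemize}
\item[(A1)] $|b(w,v)|\lesssim\|w\||v|+|w|\|v\|$, \quad $|b(w,v)+\overline{b(v,w)}|\lesssim|w||v|$, \quad $\|Bw\|_\star^2\lesssim|w|\|w\|$.
\item[(A2)] For $j\ge0$, the operators $A^{-1}\colon H_j\to H_{j+2}$ and $A^{-1}B,\,A^{-1}B^*\colon H_{j+1}\to H_{j+2}$ are bounded.
\item[(A3)] $\|v\|\lesssim|v|^{1-1/r}\|v\|_r^{1/r}$ for $r\ge2$.
\end{itemize}
The abstract wave equation is
\begin{equation}\label{eq:wave}
m(\ddot u,v)+b(\dot u,v)+a(u,v)=m(u,v)\quad(v\in V),\qquad u(0)=u_0,\quad\dot u(0)=u_1 .
\end{equation}
The right-hand side appears because we add $m$ to the physical stiffness form $a_0$, so that $a=a_0+m$ is coercive.

Following \cite{HK}, we use the \emph{state} $y=(u,p)$, with \emph{position} $u$ and \emph{momentum} $p=\dot u+Bu$, in the space $X=H\times V^*$. Then \eqref{eq:wave} reads $\dot y=Gy$, where
\[
G(u,p)=(p-Bu,\ u-Au),\qquad D(G)=\{(u,p):u\in V,\ p-Bu\in H\}.
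\]
Let $X_r=D(G^r)$, with $\|y\|_{X_r}=\|y\|_X+\|G^ry\|_X$. Membership in $X_r$ encodes both smoothness and compatibility conditions.

\begin{lemma}\label{lem:wp}
$G$ generates a group with $\|\ee^{tG}\|\le\ee^{\lambda_0|t|/2}$ for some $\lambda_0\ge1$. If $y(t)=\ee^{tG}y_0$ with $y_0\in X_r$, then $\|\partial_t^iu(t)\|_j\lesssim\|y(t)\|_{X_r}$ for $i+j\le r$.
\end{lemma}
\begin{proof}
We have $\Re(Gy,y)_X=-\Re b(u,u)+\Re(u,p)_{V^*}$, which is $O(\|y\|_X^2)$ by (A1). For large real $|\lambda|$ the operator $\lambda^2+\lambda B+A-1$ is coercive, so $\lambda-G$ is onto. The Lumer--Phillips theorem gives the group. Next, $\|u\|=\|Au\|_\star\lesssim\|y\|_{X_1}$. The remaining bounds follow by induction on $j$ from $u=A^{-1}(u-\ddot u-B\dot u)$ and (A2).
\end{proof}

We shall use the Landau--Kolmogorov inequality for generators \cite{BuB}:
\begin{equation}\label{eq:LK}
\lambda^{-j}\|y\|_{X_j}\lesssim\lambda^{-i}\|y\|_{X_i}+\lambda^{-l}\|y\|_{X_l},\qquad i\le j\le l,\quad\lambda\ge1 .
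\end{equation}

\subsection{Examples}\label{sec:ex}

Let $\Om\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded domain with $C^\infty$ boundary $\Ga$. The trace of $v$ is $\gamma v$.

\subsubsection{Kinetic and advective boundary conditions}
Consider
\begin{equation}\label{eq:kin}
\begin{aligned}
\ddot u+(\alpha_\Om+\mathbf v_\Om\cdot\nabla)\dot u&=\Delta u&&\text{in }\Om,\\
\mu\ddot u+(\alpha_\Ga+\mathbf v_\Ga\cdot\nabla_\Ga)\dot u&=\beta\Delta_\Ga u-\kappa u-\pn u&&\text{on }\Ga .
\end{aligned}
\end{equation}
Here $\mu,\beta>0$, $\kappa\ge0$ and $\alpha_\Om,\alpha_\Ga\in\mathbb R$. The vector fields are real and smooth, and $\mathbf v_\Ga$ is tangential. No sign conditions are imposed on them. We take $H=L^2(\Om)\times L^2(\Ga)$ and $H_r=\{v\in H^r(\Om):\gamma v\in H^r(\Ga)\}$ for $r\ge1$, with
\begin{gather*}
m(w,v)=\int_\Om w\bar v+\mu\int_\Ga w\bar v,\qquad a_0(w,v)=\int_\Om\nabla w\cdot\nabla\bar v+\int_\Ga(\beta\nabla_\Ga w\cdot\nabla_\Ga\bar v+\kappa w\bar v),\\
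b(w,v)=\int_\Om(\alpha_\Om w+\mathbf v_\Om\cdot\nabla w)\bar v+\int_\Ga(\alpha_\Ga w+\mathbf v_\Ga\cdot\nabla_\Ga w)\bar v .
\end{gather*}
Integration by parts gives (A1), even with $\|Bw\|_\star\lesssim|w|$. It also shows that $B$ and $B^*$ map $H_{j+1}$ into $H^j(\Om)\times H^j(\Ga)$. The operator $A^{-1}$ maps this space into $H_{j+2}$ by the regularity theory for the Ventcel problem \cite{KCDQ}. This gives (A2).

\subsubsection{Acoustic boundary conditions}
With positive constants, consider
\[
\ddot u=c_\Om\Delta u-a_\Om u\ \text{ in }\Om,\qquad \mu_\Ga\ddot\delta=c_\Ga\Delta_\Ga\delta-k_\Ga\delta-c_\Om\dot u,\quad\dot\delta=\pn u\ \text{ on }\Ga .
\]
The unknown is the pair $(u,\delta)$, and $H_r=H^r(\Om)\times H^r(\Ga)$. The forms $m$ and $a_0$ are the sums of the bulk and surface mass and stiffness forms, and
\[
b\big((w,\phi),(v,\psi)\big)=c_\Om\int_\Ga(w\bar\psi-\phi\bar v).
\]
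This form is skew-Hermitian, and (A1) follows from $\|\gamma w\|_{L^2(\Ga)}^2\lesssim\|w\|_{L^2(\Om)}\|w\|_{H^1(\Om)}$. Assumption (A2) is the elliptic regularity of the Neumann problem in $\Om$ and of the Laplace--Beltrami operator on $\Ga$.

\subsubsection{Classical boundary conditions}
For $\ddot u=\Delta u$ we take $b=0$ and $H=L^2(\Om)$. For $r\ge1$ we take $H_r=H^r(\Om)$ (Neumann) or $H_r=H^r(\Om)\cap H^1_0(\Om)$ (Dirichlet).

\medskip
In all examples, (A3) is the Sobolev interpolation inequality.

\section{Spatial discretisation}\label{sec:fem}

\subsection{Bulk--surface finite elements}\label{sec:mesh}

Fix $k\ge1$. Let $\Om_h$ be a quasi-uniform isoparametric simplicial mesh of degree $k$ whose boundary $\Ga_h$ interpolates $\Ga$. Its elements are $E=F_E(\hat E)$, where $F_E$ is a polynomial of degree $k$ with $\|D^jF_E\|_\infty\lesssim h^j$ for $j\ge1$ and $\|(DF_E)^{-1}\|_\infty\lesssim h^{-1}$. Functions are lifted from $\Om_h$ to $\Om$ by a homeomorphism $\Theta_h$. It is the identity outside a boundary strip of width $O(h)$, it is the closest point projection on $\Ga_h$, and
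\begin{equation}\label{eq:lift}
\|D^j(\Theta_h\circ F_E-F_E)\|_\infty\lesssim h^{k+1},\qquad0\le j\le k+2 .
\end{equation}
For constructions see \cite{Len,ER,CGP}. For $k=1$ this is the setting of \cite{HK}.

Let $V_h\subset V$ be the lift of the continuous Lagrange space of degree $k$. In the acoustic case we take its product with the space of traces, and in the Dirichlet case we impose zero boundary values. The forms $m_h,b_h,a_h$ are obtained by transporting functions and vector fields back to $\Om_h$ and $\Ga_h$ and integrating there. They are thus defined on the same spaces as $m,b,a$, and give operators $M_h,B_h,A_h$ with values in $V^*$. We write $\Delta m=m_h-m$, $\Delta M=M_h-M$, and so on.

\subsection{The semi-discrete problem}

A \emph{semi-discrete solution} is a function $u_h\colon\mathbb R\to V_h$, with any initial values, such that
\begin{equation}\label{eq:sd}
m_h(\ddot u_h,v_h)+b_h(\dot u_h,v_h)+a_h(u_h,v_h)=m_h(u_h,v_h)\qquad(v_h\in V_h).
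\end{equation}
The analysis uses that $m_h$ and $a_h$ are Hermitian, and the following properties for $h\le h_0$. They are verified in Section~\ref{sec:verify}.
\begin{itemize}
\item[(B1)] $\inf_{v_h\in V_h}\|v-v_h\|\lesssim h^{r-1}\|v\|_r$ for $1\le r\le k+1$.
\item[(B2)] $\|v_h\|\lesssim h^{-1}|v_h|$ for $v_h\in V_h$.
\item[(B3)] The geometric errors satisfy
\begin{align*}
|\Delta m(w,v)|&\lesssim\min\big\{h^k|w||v|,\ \ h^{k+1}(\|w\||v|+|w|\|v\|)\big\},\\
|\Delta b(w,v)|&\lesssim\min\big\{h^k(\|w\||v|+|w|\|v\|),\ \ h^{k+1}(\|w\|_2|v|+\|w\|\|v\|)\big\},\\
|\Delta a(w,v)|&\lesssim\min\big\{h^k\|w\|\|v\|,\ \ h^{k+1}(\|w\|_2\|v\|+\|w\|\|v\|_2)\big\}.
\end{align*}
\item[(B4)] For $v\in H_{k+2}$, $v_h\in V_h$ and $0<s\le h$,
\[
s^{k+1}\|v\|_{k+1}\lesssim|v-v_h|+s^{k+2}\|v\|_{k+2}+s^{k+1}\|v\|_k .
\]
\end{itemize}
The state of $u_h$ is $y_h=(u_h,M_h\dot u_h+B_hu_h)$. It lies in
\[
X_h=\{(w,M_hw'+B_hw):w,w'\in V_h\}\subset X,
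\]
and we call $w'$ the \emph{velocity}. An element of $X_h$ is determined by its position and the restriction of its momentum to $V_h$, and both can be prescribed freely. Equation \eqref{eq:sd} reads $\dot y_h=G_hy_h$, where $G_h(w,p)\in X_h$ has position $w'$ and momentum $M_hw-A_hw$ on $V_h$.

Let $P_h$ be the $m_h$-orthogonal projection onto $V_h$. The projection $\Pi_h\colon X\to X_h$ maps $(u,p)$ to the element with position $P_hu$ whose momentum equals $p$ on $V_h$.

\section{Two-sided $L^2$ error bounds}\label{sec:main}

For $y\in X$ define
\begin{gather*}
K_r(\lambda;y)=\inf_{z\in X_r}\big\{\|y-z\|_X+\lambda^{-r}\|z\|_{X_r}\big\},\\
\E(y)=K_{k+1}(h^{-1};y)+K_{2k+1}(\Lambda;y),\qquad\Lambda=h^{-2k/(2k+1)} .
\end{gather*}
The functional $K_r(\lambda;y)$ is equivalent to $\lambda^{-r}\|y\|_X$ plus the $r$th modulus of smoothness of $t\mapsto\ee^{tG}y$ with step $1/\lambda$ \cite{BuB}. Note that $h^{k+1}\|y\|_X\le\E(y)$. Throughout this section we assume (A1)--(A3) and (B1)--(B4), and fix $T>0$. All results therefore apply to the examples of Section~\ref{sec:ex}.

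\subsection{The error of an individual solution}

\begin{theorem}[Equivalence]\label{thm:main}
There is an $h_0>0$ such that the following holds for $h\le h_0$. For every $y_0\in X$, the solution $y=(u,p)$ of \eqref{eq:wave} and every semi-discrete solution $u_h$ satisfy
\begin{align}
\max_{0\le t\le T}\|y(t)-y_h(t)\|_X&\lesssim\|y_0-y_h(0)\|_X+\E(y_0),\label{eq:upper}\\
\|y_0-y_h(0)\|_X+\E(y_0)&\lesssim\|u-u_h\|_{L^2(0,T;H)}+h^{k+1}\|y_0\|_X .\label{eq:lower}
\end{align}
Moreover, $\|y_0-\Pi_hy_0\|_X\lesssim\E(y_0)$. The constants and $h_0$ are independent of $y_0$ and $u_h$.
\end{theorem}

Thus, modulo $h^{k+1}\|y_0\|_X$, the errors in $L^2(0,T;H)$ and $L^\infty(0,T;H)$ are both equivalent to $\|y_0-y_h(0)\|_X+\E(y_0)$. If $b=0$, then $X_r=D(A^{r/2})\times D(A^{(r-1)/2})$, and expansion in eigenfunctions gives \eqref{eq:intro}.

\subsection{A reliable and efficient estimator}

Put $\Phi_{h,\lambda}=\lambda(\lambda-G_h)^{-1}$ and, with $y_{h,0}=y_h(0)$,
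\[
\eta_h=\|y_0-y_{h,0}\|_X+h^{k+1}\big(\|y_{h,0}\|_X+\|G_h^{k+1}y_{h,0}\|_X\big)+\|(I-\Phi_{h,\Lambda})^{2k+1}y_{h,0}\|_X .
\]

\begin{theorem}[Estimator]\label{thm:est}
In the situation of Theorem~\ref{thm:main},
\[
\max_{0\le t\le T}|u(t)-u_h(t)|\ \lesssim\ \eta_h\ \lesssim\ \|u-u_h\|_{L^2(0,T;H)}+h^{k+1}\|y_0\|_X .
\]
\end{theorem}

The first term of $\eta_h$ is the data error. The others may be evaluated in the discrete norm of Lemma~\ref{lem:stab}. They then require only $O(k)$ stationary solves on the given mesh.

\subsection{Orders of convergence}

\begin{corollary}[Inverse theorem]\label{cor:inv}
Consider meshes of widths $h_n\downarrow0$ with $\inf_nh_{n+1}/h_n>0$. Let $0<\alpha\le k+1$ and $s=\alpha(2k+1)/(2k)$. For $y_0\in X$ the following are equivalent.
\begin{itemize}
\item[(i)] Some semi-discrete solutions satisfy $\|u-u_{h_n}\|_{L^2(0,T;H)}=O(h_n^\alpha)$.
\item[(ii)] For $y_h(0)=\Pi_hy_0$ we have $\max_{[0,T]}\|y-y_{h_n}\|_X=O(h_n^\alpha)$.
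\item[(iii)] $K_{2k+1}(\lambda;y_0)=O(\lambda^{-s})$ as $\lambda\to\infty$.
\end{itemize}
\end{corollary}

For $s<2k+1$, condition (iii) defines the Besov-type space $(X,X_{2k+1})_{s/(2k+1),\infty}$. For $s=2k+1$ it means $y_0\in X_{2k+1}$, by weak compactness. In particular, linear elements converge with order $2$ if and only if $y_0\in X_3$. This holds with advection and acoustic coupling as well.

For problem \eqref{eq:kin} with $u_0,u_1\in C^\infty(\overline\Om)$, the initial accelerations in the bulk and on the surface are
\[
u_2^\Om=\Delta u_0-(\alpha_\Om+\mathbf v_\Om\cdot\nabla)u_1,\qquad\mu u_2^\Ga=\beta\Delta_\Ga u_0-\kappa u_0-\pn u_0-(\alpha_\Ga+\mathbf v_\Ga\cdot\nabla_\Ga)u_1 .
\]
For generic smooth data they do not match on $\Ga$.

\begin{corollary}[Smooth incompatible data]\label{cor:53}
Suppose that $\gamma u_2^\Om\ne u_2^\Ga$. For projected or interpolated initial values and all sufficiently small $h$,
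\[
c\,h^{5k/(2k+1)}\le\|u-u_h\|_{L^2(0,T;H)}\lesssim\max_{[0,T]}|u-u_h|\le C\,h^{5k/(2k+1)},
\]
where $c,C>0$ also depend on the data. The lower bound holds for any discrete initial values.
\end{corollary}

\begin{remark}
The kinetic and advective tests of \cite{HK} use the unit disc with $\mu=\beta=1$, $\kappa=0$, $u_0=\ee^{-20((x_1-1)^2+x_2^2)}$ and $u_1=0$. At the point $(1,0)$ this gives $u_2^\Om=-80$ and $u_2^\Ga=-40$. In the norms above, the asymptotic order of the semi-discretisation is therefore $5/3$ in all these tests, with or without advection.
\end{remark}

\section{Abstract error analysis}\label{sec:abs}

\subsection{The smoothness functional}

Let $\Phi_\lambda=\lambda(\lambda-G)^{-1}$ and $\jw=(1+\omega^2)^{1/2}$. Parts (a) and (b) of the next lemma are standard \cite{BuB}.

\begin{lemma}\label{lem:K}
Let $1\le r\le2k+1$, $\lambda\ge\lambda_0$ and $y_0\in X$.
\begin{itemize}
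\item[(a)] $K_r(\lambda;y_0)\simeq\|(I-\Phi_\lambda)^ry_0\|_X+\lambda^{-r}\|y_0\|_X$.
\item[(b)] There is a $z\in X_{2k+1}$ with $\|y_0-z\|_X+h^{k+1}\|z\|_{X_{k+1}}+h^{2k}\|z\|_{X_{2k+1}}\lesssim\E(y_0)$.
\item[(c)] Let $y(t)=\ee^{tG}y_0$, and let $\chi\in C_c^\infty(\mathbb R)$ be real and nonzero. With constants depending on $\chi$,
\[
K_r(\lambda;y_0)\simeq\big\|\min\{1,\jw/\lambda\}^r\,\widehat{\chi y}\,\big\|_{L^2(\mathbb R;X)} .
\]
\end{itemize}
\end{lemma}
\begin{proof}
The operator $\Phi=\Phi_\lambda$ is uniformly bounded, and $G\Phi=\lambda(\Phi-I)$. This gives ``$\gtrsim$'' in (a). Put $N=2k+1$ and $z_\lambda=y_0-(I-\Phi^N)^Ny_0$. As polynomials in $\Phi$, $(I-\Phi^N)^N$ is divisible by $(I-\Phi)^r$, and $I-(I-\Phi^N)^N$ is divisible by $\Phi^r$. Hence
\[
\|y_0-z_\lambda\|_X+\lambda^{-r}\|z_\lambda\|_{X_r}\lesssim\|(I-\Phi)^ry_0\|_X+\lambda^{-r}\|y_0\|_X,
\]
which completes (a). For (b) take $z=z_\Lambda$ and use this bound for $r=N$ and $r=k+1$. Since $\lambda^rK_r(\lambda;y_0)$ increases with $\lambda$, we have $(h\Lambda)^{k+1}K_{k+1}(\Lambda;y_0)\le K_{k+1}(h^{-1};y_0)$.

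In (c), ``$\gtrsim$'' follows from Plancherel's theorem, applied to the solutions starting from $y_0-z$ and from $z$. Conversely, split $\chi y=f_1+f_2$, where $\hat f_1$ is the restriction of $\widehat{\chi y}$ to $\jw\le\lambda$. Put $z_l=\|\chi\|_{L^2}^{-2}\int\ee^{-tG}\chi f_l\dd t$. Then $y_0=z_1+z_2$ and $\|z_2\|_X\lesssim\|f_2\|_{L^2}$. Integration by parts gives $G^rz_1=\|\chi\|_{L^2}^{-2}\int\ee^{-tG}\partial_t^r(\chi f_1)\dd t$, so $\|z_1\|_{X_r}\lesssim\|f_1\|_{H^r}$.
\end{proof}

\subsection{Stability and Ritz maps}

Let $R_h$ be the $a$-orthogonal projection onto $V_h$. For $z\in V$ and $j\ge-1$ define
\[
[z]_j=\sup_{\phi\in H_{j+2}}\frac{|a(z,\phi)|}{\|\phi\|_{j+2}},\qquad\text{so that }[z]_{-1}=\|z\| .
\]
By (A2), for $j\ge0$,
\begin{equation}\label{eq:neg}
|m(z,\phi)|\lesssim[z]_j\|\phi\|_j,\qquad|b(z,\phi)|\lesssim[z]_j\|\phi\|_{j+1}.
\end{equation}
In particular $|z|+\|Bz\|_\star\lesssim[z]_0$ and $\|z\|_\star\lesssim[z]_1$. Orthogonality and (B1) give
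\begin{equation}\label{eq:ritz}
[v-R_hv]_j\lesssim h^{r+j}\|v\|_r,\qquad1\le r\le k+1,\quad-1\le j\le k-1 .
\end{equation}
Together with (B2) this yields $|v-P_hv|\lesssim h^r\|v\|_r$ and $\|P_hv\|\lesssim\|v\|$.

Let $\|p\|_{\star,h}$ be the norm of $p$ as a functional on $V_h$, normed by $a_h$.

\begin{lemma}\label{lem:stab}
On $X_h$ we have $\|(w,p)\|_X^2\simeq m_h(w,w)+\|p\|_{\star,h}^2$. The projection $\Pi_h$ is uniformly bounded, and $\|G_h\|\lesssim h^{-1}$. After enlarging $\lambda_0$, also $\|\ee^{tG_h}\|\lesssim\ee^{\lambda_0|t|/2}$.
\end{lemma}
\begin{proof}
For $v\in V$ we have $\langle p,v-P_hv\rangle=b_h(w,v-P_hv)$. By (A1), (B2) and (B3) this is $O(|w|\|v\|)$. The norm equivalence and the bound for $\Pi_h$ follow. The identity $m_h(w',w')=\langle p,w'\rangle-b_h(w,w')$ and (B2) give the bound for $G_h$. Finally, $|\Re b_h(w,w)|\lesssim|w|^2+h^k\|w\||w|\lesssim|w|^2$. So the energy computation of Lemma~\ref{lem:wp} applies in the discrete norm.
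\end{proof}

The non-conforming Ritz map is defined by $a_h(\Rt u,v_h)=a(u,v_h)$ for $v_h\in V_h$. For $y=(u,p)\in X_1$ put $u'=p-Bu$. Let $\RR y\in X_h$ have position $\Rt u$ and velocity $P_hu'$.

\begin{lemma}\label{lem:ritz}
The difference $g=\Rt u-R_hu$ satisfies $\|g\|\lesssim h^k\|u\|$ and $[g]_0\lesssim h^{k+1}\|u\|_2$. For $r\in\{1,k+1\}$,
\begin{equation}\label{eq:stateritz}
\|y-\RR y\|_X+\|\Pi_hy-\RR y\|_X+\|G_h\RR y-\Pi_hGy\|_X\lesssim h^r\|y\|_{X_r}.
\end{equation}
\end{lemma}
\begin{proof}
We have $a(g,\phi)=-\Delta a(\Rt u,R_h\phi)$, which gives the first bound. For the second, replace $\Rt u$ by $u$ and $R_h\phi$ by $\phi$. By (B3), the replacements and the remaining term are all $O(h^{k+1}\|u\|_2\|\phi\|_2)$.

Hence $\varrho=u-\Rt u$ satisfies $[\varrho]_0+h\|\varrho\|\lesssim h^r\|u\|_r$. The momentum of $y-\RR y$ is
\[
M_h(u'-P_hu')+B\varrho+\Delta B\,\varrho-\Delta M\,u'-\Delta B\,u .
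\]
The first term has norm $\lesssim h|u'-P_hu'|$ by orthogonality. The others are bounded by \eqref{eq:neg} and (B3). With Lemma~\ref{lem:wp}, this bounds the first term in \eqref{eq:stateritz}. The second is the projection of the first. The third has position zero and momentum $\Delta M\,u-M_h\varrho$ on $V_h$.
\end{proof}

By \eqref{eq:stateritz} and the boundedness of $\Pi_h$, we have $\|y_0-\Pi_hy_0\|_X\lesssim K_{k+1}(h^{-1};y_0)$. This is the last assertion of Theorem~\ref{thm:main}.

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
For every $y_0\in X$, every semi-discrete solution and every $t_0\in[0,T]$,
\[
\max_{[0,T]}\|y-y_h\|_X\lesssim\|y(t_0)-y_h(t_0)\|_X+\E(y_0).
\]
\end{proposition}
\begin{proof}
Both groups are bounded on $[-T,T]$. By Lemma~\ref{lem:K}(b), it therefore suffices to find, for $y_0\in X_{2k+1}$, one semi-discrete solution with
\[
\max_{[0,T]}\|y-y_h\|_X\lesssim\N:=h^{k+1}\|y_0\|_{X_{k+1}}+h^{2k}\|y_0\|_{X_{2k+1}} .
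\]
By \eqref{eq:LK},
\begin{equation}\label{eq:N}
h^j\|y_0\|_{X_j}\lesssim\N\quad(k+1\le j\le2k),\qquad h^{k+1+i}\|y_0\|_{X_{i+3}}\lesssim\N\quad(0\le i\le k-1).
\end{equation}
For $k=1$ the second bound is immediate, and for $k\ge2$ it follows from the first.

(a) \emph{Correctors.} Put $z_{-1}=0$ and $z_0=u-R_hu$. For $1\le i\le k$ define $z_i(t)\in V_h$ by
\[
a(z_i,v_h)=-m(\ddot z_{i-2},v_h)-b(\dot z_{i-1},v_h)\qquad(v_h\in V_h).
\]
Each $z_i$ is the image of $\partial_t^iu$ under a fixed linear map. We claim that
\begin{equation}\label{eq:corr}
[z_i]_j\lesssim h^{r+i+j}\|\partial_t^iu\|_r,\qquad1\le r\le k+1,\quad j\ge-1,\quad i+j\le k-1 .
\end{equation}
For $i=0$ this is \eqref{eq:ritz}. For $i\ge1$ we have $a(z_i,\phi)=a(z_i,R_h\phi)$. Insert the definition of $z_i$, write $R_h\phi=\phi-(\phi-R_h\phi)$ and use \eqref{eq:neg}. This gives
\[
[z_i]_j\lesssim[\ddot z_{i-2}]_{j+2}+[\dot z_{i-1}]_{j+1}+h^{j+1}\big([\ddot z_{i-2}]_1+[\dot z_{i-1}]_0\big),
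\]
and \eqref{eq:corr} follows by induction.

Let $\tilde u_h=\Rt u-z_1-\dots-z_{k-1}$ and $\varrho=u-\tilde u_h=z_0+\dots+z_{k-1}-g$. Apply \eqref{eq:corr} with $r=k+1$, together with Lemma~\ref{lem:ritz} and \eqref{eq:N}. This gives
\begin{equation}\label{eq:c1}
[\varrho]_0+\|\dot\varrho\|_\star+|\dot z_{k-1}|+\|z_k\|+[\dot g]_0\lesssim\N .
\end{equation}
Here $\|\dot z_i\|_\star$ is bounded through $[\dot z_i]_1$ for $i\le k-2$, and through $[\dot z_i]_0$ for $i=k-1$. With $r=1$ and $r=2$, for $i\le k-1$, we obtain
\[
h^k\big(|\ddot z_i|+\|\dot z_i\|+\|z_i\|\big)\lesssim h^{k+1+i}\|y_0\|_{X_{i+3}}\lesssim\N .
\]
The same bound by $\N$ holds for $g$. Since $\tilde u_h=u-\varrho$, (B3) yields
\begin{equation}\label{eq:c2}
\sum_{i\le2}\|\Delta M\,\partial_t^i\tilde u_h\|_\star+\sum_{i\le1}\|\Delta B\,\partial_t^i\tilde u_h\|_\star+\sum_{1\le i\le k-1}\|\Delta A\,z_i\|_\star\lesssim\N .
\end{equation}
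In particular, the state of $\tilde u_h$ differs from $y$ by $O(\N)$ in $X$.

(b) \emph{Defect.} Insert $\tilde u_h$ into \eqref{eq:sd}. The correctors telescope, and $a(g,v_h)+\Delta a(\Rt u,v_h)=0$. So the residual on $V_h$ is $M\dot f+d_h$, where $f=\dot g-\dot z_{k-1}$ and
\[
d_h=Az_k+M\varrho+B\dot g+\Delta M(\ddot{\tilde u}_h-\tilde u_h)+\Delta B\,\dot{\tilde u}_h-\Delta A(z_1+\dots+z_{k-1}).
\]
By \eqref{eq:c1} and \eqref{eq:c2}, $|f|+\|d_h\|_\star\lesssim\N$.

(c) \emph{Stability.} Let $u_h$ be the semi-discrete solution with the initial values of $\tilde u_h$, and put $w=\tilde u_h-u_h$. Let $D\in X_h$ have position $w$ and momentum $M_h\dot w+B_hw-Mf$ on $V_h$. Then $\dot D-G_hD$ has momentum $d_h$ on $V_h$, and its position $\tilde f$ satisfies $m_h(\tilde f,\cdot)=m(f,\cdot)$ on $V_h$. Also $\|D(0)\|_X\lesssim|f(0)|$. Duhamel's formula and Lemma~\ref{lem:stab} give $\|D\|_X\lesssim\N$ on $[0,T]$. The state of $w$ is therefore $O(\N)$.
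\end{proof}

\subsection{The lower bound at a single frequency}

Fix a real nonzero $\chi\in C_c^\infty(0,T)$. For a function $w$ of time put
\[
\hat w_j(\omega)=\int\ee^{-\ii\omega t}\chi^{(j)}(t)\,w(t)\dd t .
\]
The corresponding transform of $\dot w$ is $\ii\omega\hat w_j-\hat w_{j+1}$. Write $\epsilon=y-y_h=(e,q)$ and
\[
Y(\omega)=\sum_{j=0}^{k+2}\|\hat y_j(\omega)\|_X,\qquad\w_1=\min\{1,h\jw\}^{k+1},\qquad\w_2=\min\{1,h^{2k}\jw^{2k+1}\}.
\]
We have $G\hat y_j=\ii\omega\hat y_j-\hat y_{j+1}$. Hence, even for rough $y_0$, Lemma~\ref{lem:wp} gives
\begin{equation}\label{eq:band}
\|\hat u_j\|_r\lesssim\|\hat y_j\|_{X_r}\lesssim\jw^rY\qquad(j+r\le k+2).
\end{equation}

\begin{proposition}\label{prop:freq}
For every $\theta>0$ there are $\omega_\theta\ge1$ and $C_\theta$, independent of $h\le h_0$, $y_0$ and $u_h$, with the following property. At every frequency with $|\omega|\ge\omega_\theta$ and $\|\hat y_0(\omega)\|_X\ge\theta Y(\omega)$,
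\[
\w_1Y\le C_\theta|\hat e_0|,\qquad\w_2Y\le C_\theta\big(\|\hat\epsilon_0\|_X+\|\hat\epsilon_1\|_X\big).
\]
\end{proposition}
\begin{proof}
We take $\omega>0$; the other sign is treated in the same way. Constants may depend on $\theta$, except those multiplying terms absorbed by the choice of $h_0$. Put
\[
U=\hat u_0,\qquad W=\hat e_0,\qquad\varepsilon=\|\hat\epsilon_0\|_X+\|\hat\epsilon_1\|_X,\qquad L=a+\ii\omega b-\omega^2m .
\]
Transforming $p=\dot u+Bu$ and $\dot p=u-Au$ gives, for $v\in V$,
\begin{equation}\label{eq:helm}
L(U,v)=m(\ii\omega\hat u_1+U,v)+\langle\hat p_1,v\rangle,\qquad\hat p_1=\ii\omega\hat u_1-\hat u_2+B\hat u_1 .
\end{equation}
The first identity also holds for $u_h$, on $V_h$ and with the discrete forms. Subtraction gives, for $v_h\in V_h$,
\begin{equation}\label{eq:res}
L(W,v_h)=m_h(\ii\omega\hat e_1+W,v_h)+\langle\hat q_1,v_h\rangle-\Delta m(\ii\omega\hat u_1+U,v_h)+\Delta L(U-W,v_h).
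\end{equation}

(a) \emph{Approximation error.} Taking $v=U$ in \eqref{eq:helm} and using (A1) and \eqref{eq:band} gives $\omega^2|U|^2\lesssim\|U\|^2+\omega Y^2$. The equation $\ii\omega\hat p_0=U-AU+\hat p_1$ gives $\omega\|\hat p_0\|_\star\lesssim\|U\|+Y$. Therefore
\[
\theta Y\le\|\hat y_0\|_X\lesssim\omega^{-1}\|U\|+\omega^{-1/2}Y .
\]
For large $\omega$ it follows that $\|U\|\gtrsim\omega Y$. By (A3) and $|U|\le Y$, then, $\|U\|_{k+1}\gtrsim\omega^{k+1}Y$. Now (B4) and \eqref{eq:band} give
\[
(s\omega)^{k+1}Y\lesssim|U-v_h|+(s\omega+\omega^{-1})(s\omega)^{k+1}Y .
\]
Choose $s=\min\{h,c/\omega\}$ with $c$ small, and take $\omega_\theta$ large. The last term is absorbed, and
\begin{equation}\label{eq:app}
\w_1Y\lesssim\inf_{v_h\in V_h}|U-v_h|\le|W| .
\end{equation}
This is the first assertion. It implies the second if $h\omega\ge c_1$, for any fixed $c_1>0$. From now on let $h\omega\le c_1\le1$, with $c_1$ to be chosen.

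(b) \emph{Frequency-dependent norms.} Put
\[
a_\omega=a+\omega^2m,\qquad\|v\|_{r,\omega}=\sum_{j=0}^r\omega^{1-j}\|v\|_j,\qquad\tn{v}=\|v\|_{1,\omega}.
\]
Then $|L(w,v)|\lesssim\tn w\,\tn v$ and $|\Delta L(w,v)|\lesssim h^k\tn w\,\tn v$. The $a_\omega$-orthogonal projection $Q$ onto $V_h$ satisfies, by \eqref{eq:ritz},
\begin{equation}\label{eq:Q}
\tn{v-Qv}\lesssim(h\omega)^{r-1}\|v\|_{r,\omega},\qquad1\le r\le k+1 .
\end{equation}
Let $\rho=U-QU=W-QW$. The function $\phi=(A+\omega^2)^{-1}\rho$ satisfies $\omega^2|\phi|\le|\rho|$, and so $\|\phi\|_2\lesssim|\rho|$ by (A2). The usual duality argument gives $|\rho|\lesssim h\tn\rho$. With \eqref{eq:app}, \eqref{eq:Q} and \eqref{eq:band} we obtain the two-sided bound
\begin{equation}\label{eq:rho}
\tn\rho\simeq\mathfrak a:=\omega(h\omega)^kY .
\end{equation}

Let $S=(A+\omega^2)^{-1}(2\omega^2-\ii\omega B)$, so that $L(w,v)=a_\omega(w-Sw,v)$. By (A1), $\tn{Sv}\lesssim\tn v$. From $Sv=A^{-1}(\omega^2(2v-Sv)-\ii\omega Bv)$ and (A2) we obtain inductively
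\begin{equation}\label{eq:S}
\|Sv\|_{r+1,\omega}\lesssim\|v\|_{r,\omega},\qquad1\le r\le k .
\end{equation}

(c) \emph{Size of the error.} Since $h^k\omega Y\le\mathfrak a$, equation \eqref{eq:res} gives
\[
|L(W,v_h)|\lesssim(\varepsilon+\mathfrak a+h^k\tn W)\,\tn{v_h}.
\]
By (A1), $\tn W^2\lesssim\Re L(W,W)+\omega^2|W|^2$. Split $L(W,W)=L(W,\rho)+L(W,QW)$, and absorb the term $h^k\tn W^2$. This gives
\begin{equation}\label{eq:W}
\tn W\lesssim\omega\varepsilon+\mathfrak a .
\end{equation}
By \eqref{eq:app} we have $(h\omega)^{k+1}Y\lesssim\varepsilon$. As $k\ge1$ and $h^k\omega\le1$, it follows that
\begin{equation}\label{eq:geo}
h^{k+1}\omega^2Y+h^k\mathfrak a+h^k\tn W\lesssim\varepsilon .
\end{equation}
In particular $|L(W,v_h)|\lesssim(\varepsilon+\mathfrak a)\tn{v_h}$.

(d) \emph{Regularity splitting.} Put $\sigma=W-SW$ and $\xi=(I-Q)SW$. Then $a_\omega(\sigma,v)=L(W,v)$, so $\tn{Q\sigma}\lesssim\varepsilon+\mathfrak a$. Also $(I-Q)\sigma=\rho-\xi$. Thus $\tn\sigma\lesssim\varepsilon+\mathfrak a+\tn\xi$. We have
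\[
SW=S^kW+\sum_{j=1}^{k-1}S^j\sigma .
\]
By \eqref{eq:Q} and \eqref{eq:S}, $\tn\xi\lesssim(h\omega)^k\tn W+h\omega\tn\sigma$. For small $c_1$ this gives
\begin{equation}\label{eq:xi}
\tn\xi\lesssim\omega(h\omega)^k\varepsilon+h\omega(\varepsilon+\mathfrak a).
\end{equation}

(e) \emph{Pairing with the exact solution.} The key identity is
\begin{equation}\label{eq:key}
a_\omega(\rho,\rho)=a_\omega(\xi,\rho)+L(W,U)-L(W,QU).
\end{equation}
It follows from $L(W,\rho)=a_\omega(\sigma,\rho)=a_\omega(\rho-\xi,\rho)$. We show that the last two terms are $O(\omega\varepsilon Y)$, which is one power of $\omega$ less than the order of $L$ suggests.

Take $v_h=QU$ in \eqref{eq:res}, and note that $\tn{QU}\lesssim\omega Y$. The first two terms are $O(\omega\varepsilon Y)$. The third is $O(h^{k+1}\omega^2Y^2)$ by (B3). For the fourth, (B3) and \eqref{eq:band} give
\[
|\Delta L(U-W,QU)|\le|\Delta L(U,U)|+|\Delta L(U,\rho)|+|\Delta L(W,QU)|\lesssim h^{k+1}\omega^3Y^2+h^k(\mathfrak a+\tn W)\,\omega Y .
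\]
By \eqref{eq:geo}, $|L(W,QU)|\lesssim\omega\varepsilon Y$.

By (A1), $|L(W,U)-\overline{L(U,W)}|\lesssim\omega|W|Y$. Insert \eqref{eq:helm} with $v=W$, and use (A1) once more to obtain
\[
|L(W,U)|\lesssim\omega\varepsilon Y+|b(W,\hat u_1)| .
\]
The last term is controlled by the error in the momentum. Indeed, in $V^*$,
\[
BW=\hat q_0-M_h(\ii\omega W-\hat e_1)+\Delta M(\ii\omega U-\hat u_1)+\Delta B(U-W).
\]
Testing with $\hat u_1$ and using (B3) and \eqref{eq:geo} gives
\[
|b(W,\hat u_1)|\lesssim\omega\varepsilon Y+h^{k+1}\omega^2Y^2+h^k\tn W\,Y\lesssim\omega\varepsilon Y .
\]

(f) \emph{Conclusion.} Insert these bounds, \eqref{eq:rho} and \eqref{eq:xi} into \eqref{eq:key}. Since $h\omega\,\mathfrak a\le\omega Y$, we get
\[
\mathfrak a^2\lesssim\omega\varepsilon Y+\omega(h\omega)^k\varepsilon\,\mathfrak a+h\omega\,\mathfrak a^2 .
\]
Fix $c_1$ so small that the last term is absorbed. With $x=h^{2k}\omega^{2k+1}$ the inequality becomes $xY\lesssim(1+x)\varepsilon$. This is the second assertion.
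\end{proof}

\begin{proposition}\label{prop:lower}
With $J=(T/3,2T/3)$,
\begin{align}
K_{k+1}(h^{-1};y_0)&\lesssim\|e\|_{L^2(J;H)}+h^{k+1}\|y_0\|_X,\label{eq:L1}\\
\E(y_0)&\lesssim\|\epsilon\|_{L^2(J;X)}+h^{k+1}\|y_0\|_X .\label{eq:L2}
\end{align}
\end{proposition}
\begin{proof}
Take $\chi$ supported in $J$ and put $\w=\w_1+\w_2$. Lemma~\ref{lem:K}(c), applied to $\chi$ and its derivatives, gives constants with
\[
c_*\E(y_0)\le\|\w\hat y_0\|_{L^2},\qquad\|\w Y\|_{L^2}\le C_*\E(y_0).
\]
Let $\theta=c_*/(2C_*)$. The frequencies with $\|\hat y_0\|_X<\theta Y$ contribute at most $\frac12c_*\E(y_0)$ to $\|\w\hat y_0\|_{L^2}$. Those with $|\omega|<\omega_\theta$ contribute $O(h^{k+1}\|y_0\|_X)$, because $\w\lesssim h^{k+1}$ there. By Proposition~\ref{prop:freq} and Plancherel's theorem, the rest contribute $O(\|\epsilon\|_{L^2(J;X)})$. This proves \eqref{eq:L2}. The same argument with the weight $\w_1$ proves \eqref{eq:L1}.
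\end{proof}

\subsection{Recovering the momentum from the position}

It remains to replace $\epsilon$ by $e$ in \eqref{eq:L2}.

\begin{lemma}\label{lem:equi}
For every $\theta\in(0,1)$ there is a $C_\theta$ such that, for $\omega\in\mathbb R$, $D=(w,p)\in X_h$ and $(f,g)=(\ii\omega-G_h)D$,
\[
\|D\|_X\le C_\theta\big(|w|+|f|/\jw\big)+\min\{\theta,C_\theta/\jw\}\,\|g\|_\star .
\]
\end{lemma}
\begin{proof}
We have $p=M_h(\ii\omega w-f)+B_hw$, and $g=\ii\omega p+A_hw-M_hw$ on $V_h$. Testing the second equation with $w$ and inserting the first gives
\[
\|w\|\lesssim\jw|w|+|f|+\|g\|_\star .
\]
The second equation also gives $|\omega|\|p\|_{\star,h}\lesssim\|w\|+\|g\|_\star$. This proves the claim for $|\omega|\ge R$, where $R$ is a large multiple of $1/\theta$. For $|\omega|\le R$, the first equation, (A1), (B2) and (B3) give $\|p\|_\star\lesssim R|w|+|f|+|w|^{1/2}\|w\|^{1/2}$. Young's inequality and the bound for $\|w\|$ finish the proof.
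\end{proof}

\begin{proposition}\label{prop:mom}
For every $\theta\in(0,1)$ there is a $C_\theta$ such that
\[
\|\epsilon\|_{L^2(J;X)}\le C_\theta\big(\|e\|_{L^2(0,T;H)}+K_{k+1}(h^{-1};y_0)\big)+\theta\max_{[0,T]}\|\epsilon\|_X .
\]
\end{proposition}
\begin{proof}
Now take $\chi\in C_c^\infty(0,T)$ with $\chi=1$ on $J$. Put $z_h=\RR\hat y_0$ if $h\jw\le1$, and $z_h=0$ otherwise. By \eqref{eq:stateritz}, \eqref{eq:band} and $(\ii\omega-G)\hat y_0=\hat y_1$, in both cases
\[
\|\hat y_0-z_h\|_X\lesssim\w_1Y,\qquad\|(\ii\omega-G_h)z_h-\Pi_h\hat y_1\|_X\lesssim\jw\w_1Y .
\]
Let $D=z_h-(\widehat{y_h})_0$. Then $(\ii\omega-G_h)D=\Pi_h\hat\epsilon_1+O(\jw\w_1Y)$, and the position of $\Pi_h\hat\epsilon_1$ is $P_h\hat e_1$. Lemma~\ref{lem:equi} gives
\[
\|\hat\epsilon_0\|_X\le C_\theta\big(|\hat e_0|+|\hat e_1|+\w_1Y\big)+C\theta\|\hat\epsilon_1\|_X,
\]
with $C$ independent of $\theta$. Take $L^2$ norms in $\omega$, apply Lemma~\ref{lem:K}(c), and rescale $\theta$.
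\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Estimate \eqref{eq:upper} is Proposition~\ref{prop:upper} with $t_0=0$. Next choose $t_0\in J$ with $\|\epsilon(t_0)\|_X\lesssim\|\epsilon\|_{L^2(J;X)}$. Proposition~\ref{prop:upper} and \eqref{eq:L2} give
\[
\max_{[0,T]}\|\epsilon\|_X+\E(y_0)\lesssim\|\epsilon\|_{L^2(J;X)}+h^{k+1}\|y_0\|_X .
\]
Apply Proposition~\ref{prop:mom} with $\theta$ so small that the maximum is absorbed, and then use \eqref{eq:L1}. This proves \eqref{eq:lower}. \qed

\subsection{Proof of Theorem~\ref{thm:est}}

By Theorem~\ref{thm:main} it suffices to show that $\eta_h\simeq\epsilon_*+\E(y_0)$, where $\epsilon_*=\|y_0-y_{h,0}\|_X$. We abbreviate $K_r(\lambda)=K_r(\lambda;y_0)$.

(a) \emph{Comparison of resolvents.} Let $\lambda_0\le\lambda\le h^{-1}$, $z\in X$ and $w=\Phi_\lambda z$. Since $z=w-\lambda^{-1}Gw$,
\[
(I-\lambda^{-1}G_h)\RR w-\Pi_hz=(\RR w-\Pi_hw)-\lambda^{-1}(G_h\RR w-\Pi_hGw).
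\]
Apply the uniformly bounded operator $\Phi_{h,\lambda}$ and use \eqref{eq:stateritz}. This gives $\|\Phi_{h,\lambda}\Pi_hz-\Pi_h\Phi_\lambda z\|_X\lesssim h^r\|\Phi_\lambda z\|_{X_r}$ for $r\in\{1,k+1\}$. By telescoping and \eqref{eq:stateritz}, for $1\le j\le2k+1$,
\[
\|\Phi_{h,\lambda}^j\Pi_hz-\Phi_\lambda^jz\|_X\lesssim\min\big\{h\lambda\|z\|_X,\ h^{k+1}\|z\|_{X_{k+1}}\big\}.
\]
Split $y_0$ as in the definition of $K_{k+1}$, and note that $\|\Pi_hy_0-y_{h,0}\|_X\lesssim\epsilon_*$. The binomial formula then gives, for $n\le2k+1$,
\begin{equation}\label{eq:comp}
\|(I-\Phi_\lambda)^ny_0-(I-\Phi_{h,\lambda})^ny_{h,0}\|_X\lesssim\epsilon_*+\min\big\{h\lambda K_{k+1}(\lambda),\ K_{k+1}(h^{-1})\big\}.
\end{equation}

(b) \emph{Reliability.} Take $\lambda=\theta/h$ with $\theta\le1$, and $n=k+1$. We have $I-\Phi_{h,\lambda}=-\lambda^{-1}\Phi_{h,\lambda}G_h$. So Lemma~\ref{lem:K}(a) and \eqref{eq:comp} give
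\[
K_{k+1}(\lambda)\le C\theta^{-k-1}\eta_h+C\theta K_{k+1}(\lambda).
\]
Fix $\theta$ with $C\theta\le\frac12$. Then $K_{k+1}(h^{-1})\le K_{k+1}(\lambda)\lesssim\eta_h$. Now \eqref{eq:comp} with $\lambda=\Lambda$ and $n=2k+1$ gives $K_{2k+1}(\Lambda)\lesssim\eta_h$.

(c) \emph{Efficiency.} The same instance of \eqref{eq:comp} bounds the last term of $\eta_h$ by $\epsilon_*+\E(y_0)$. Moreover, $hG_h=(I-hG_h)(\Phi_{h,1/h}-I)$ and $\|hG_h\|\lesssim1$. So \eqref{eq:comp} with $\lambda=h^{-1}$ and $n=k+1$ bounds $h^{k+1}\|G_h^{k+1}y_{h,0}\|_X$ in the same way. Finally, $h^{k+1}\|y_{h,0}\|_X\le\epsilon_*+\E(y_0)$. \qed

\section{Finite element error analysis}\label{sec:fe}

\subsection{Verification of the assumptions}\label{sec:verify}

Assumptions (B1) and (B2) are the standard interpolation and inverse estimates on curved elements in the bulk and on the surface \cite{Ber,ER,Dem}.

\begin{lemma}
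The method of Section~\ref{sec:mesh} satisfies (B3) and (B4) for all examples of Section~\ref{sec:ex}.
\end{lemma}
\begin{proof}
After transport to $\Om$ and $\Ga$, the coefficients of the surface integrals differ from the exact ones by $O(h^{k+1})$ \cite{Dem}. For the advection term this uses that $\mathbf v_\Ga$ is tangential. By \eqref{eq:lift}, the coefficients of the bulk integrals differ by $O(h^k)$, and only in a strip $\mathcal B_h$ of width $O(h)$. This gives the first entry of each minimum in (B3). For the second entries, apply the inequality $\|f\|_{L^1(\mathcal B_h)}\lesssim h\|f\|_{W^{1,1}(\Om)}$ to $|w||v|$, $|\nabla w||v|$ and $|\nabla w||\nabla v|$.

For (B4), parametrise a lifted element $E^\ell$ by $\Psi=\Theta_h\circ F_E(\cdot/h)$ over $h\hat E$. The derivatives of $\Psi$ of orders $1,\dots,k+1$ are bounded, and so is $(D\Psi)^{-1}$. Those of order $k+2$ are $O(h^{-1})$. For $s\le h$, scaling the Sobolev interpolation inequality gives
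\[
s^{k+1}\|D^{k+1}w\|_{L^2(h\hat E)}\lesssim\|w\|_{L^2(h\hat E)}+s^{k+2}\|D^{k+2}w\|_{L^2(h\hat E)} .
\]
Take $w=(v-v_h)\circ\Psi$. As $v_h\circ\Psi$ is a polynomial of degree $k$, it drops out of both derivative terms. By the chain rule,
\begin{align*}
\|v\|_{H^{k+1}(E^\ell)}&\lesssim\|D^{k+1}(v\circ\Psi)\|_{L^2}+\|v\|_{H^k(E^\ell)},\\
\|D^{k+2}(v\circ\Psi)\|_{L^2}&\lesssim\|v\|_{H^{k+2}(E^\ell)}+h^{-1}\|v\|_{H^1(E^\ell)} .
\end{align*}
Since $s/h\le1$, this is (B4) on $E^\ell$. The same argument applies to boundary faces in local charts of $\Ga$. Squaring and summing completes the proof.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:inv}}

Fix a cut-off $\chi$ and let $\nu$ be the measure $\|\hat y_0(\omega)\|_X^2\dd\omega$. By Lemma~\ref{lem:K}(c),
\begin{equation}\label{eq:nu}
K_r(\lambda;y_0)^2\simeq\int\min\{1,\jw/\lambda\}^{2r}\dd\nu .
\end{equation}
Clearly (ii) implies (i). If (i) holds, then \eqref{eq:lower} gives $K_{2k+1}(\Lambda_n;y_0)=O(h_n^\alpha)=O(\Lambda_n^{-s})$. The function $K_{2k+1}$ decreases in $\lambda$, and $\Lambda_{n+1}/\Lambda_n$ is bounded. So (iii) follows.

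If (iii) holds, then $\nu\{\jw\ge\lambda\}=O(\lambda^{-2s})$. Since $s>\alpha$, the integral $\int\jw^{2\alpha}\dd\nu$ is finite. Since $\alpha\le k+1$, we have $\w_1\le(h\jw)^\alpha$. Hence both terms of $\E(y_0)$ are $O(h^\alpha)$, and \eqref{eq:upper} gives (ii). \qed

\subsection{Proof of Corollary~\ref{cor:53}}

In this proof constants depend on the data, and $\lambda$ is large. For \eqref{eq:kin} the operator $B$ maps $V$ into $H$, so $X_1=V\times H$. We have $y_0\in X_2$ and $G^2y_0=(u_2,u_1-Au_1)$, where $u_2=(u_2^\Om,u_2^\Ga)$ and $u_1-Au_1\in H$. Put $\psi=\gamma u_2^\Om-u_2^\Ga\ne0$. For every $v\in V$, the trace inequality gives
\[
\|\psi\|_{L^2(\Ga)}\lesssim\lambda^{1/2}\big(|u_2-v|+\lambda^{-1}\|v\|\big)+\lambda^{-1/2}.
\]
On the other hand, let $\tilde\psi$ be a smooth extension of $\psi$ supported near $\Ga$, and take $v=u_2^\Om-\tilde\psi\,\ee^{-\lambda\operatorname{dist}(\cdot,\Ga)}$. Then $|u_2-v|+\lambda^{-1}\|v\|\lesssim\lambda^{-1/2}$. Hence $K_1(\lambda;G^2y_0)\simeq\lambda^{-1/2}$.

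Apply Lemma~\ref{lem:K}(c) to $G^2y_0$. The transform is $G^2\hat y_0=-\omega^2\hat y_0-2\ii\omega\hat y_1+\hat y_2$. As $y_0\in X_2$, the terms of lower order in $\omega$ contribute only $O(\lambda^{-1})$. Therefore
\begin{equation}\label{eq:half}
\int\jw^4\min\{1,\jw/\lambda\}^2\dd\nu\simeq\lambda^{-1}.
\end{equation}
The upper bound in \eqref{eq:half} gives $\nu\{\lambda\le\jw\le2\lambda\}\lesssim\lambda^{-5}$. By dyadic summation, the regions $\jw\le\lambda/R$ and $\jw\ge R\lambda$ contribute $O(R^{-1}\lambda^{-1})$ to the integral. For a fixed large $R$, the lower bound in \eqref{eq:half} thus gives $\nu\{\lambda/R\le\jw\le R\lambda\}\gtrsim\lambda^{-5}$.

Since $5/2<2k+1$, \eqref{eq:nu} now yields $K_{2k+1}(\lambda;y_0)\simeq\lambda^{-5/2}$. Put $\alpha=5k/(2k+1)$, so that $\alpha<k+1$. As in the previous proof, $\E(y_0)\simeq h^\alpha$, and the term $h^{k+1}\|y_0\|_X$ in \eqref{eq:lower} is negligible. For interpolated data, the interpolation estimates, $\|Bw\|_\star\lesssim|w|$ and (B3) give $\|y_0-y_h(0)\|_X=O(h^{k+1})$. The claim follows from Theorem~\ref{thm:main}. \qed

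\section{Conclusions}

For the problems considered here, the $L^2$ error on a quasi-uniform mesh is determined, up to constants, by the mesh width, the initial error and the smoothness of the exact solution in time. It can be estimated from both sides before the computation starts. With projected initial values, a loss of order occurs exactly when the data lack the smoothness or compatibility specified in Corollary~\ref{cor:inv}. Velocity terms and the approximation of the boundary cause no further loss.

The theorems concern homogeneous, semi-discrete problems. They do not cover source terms, time discretisation, graded meshes, strong damping, or the degenerate case $\beta=0$ of \eqref{eq:kin}.

\end{document}
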